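\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\WW{{\mathbb W}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\p{\partial}
\def\one{{\bf 1}}
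\def\gr{{\rm gr}}
\def\ns{\nabla^{\T}}

\begin{document}
\title[Primitive forms for tame and cusp polynomials]{Primitive Forms for Tame Polynomials and for Cusp Polynomials of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine primitive forms for tame universal unfoldings of polynomials in any number of variables, and for cusp polynomials of every type. This extends the theorem of Ishibashi--Shiraishi--Takahashi on affine cusp polynomials in two directions. Moreover, we show that the existence of an algebraic primitive form is governed by the semidefiniteness of the intersection form. In particular, an isolated hypersurface singularity has an algebraic primitive form if and only if it is simple or simple elliptic.
\end{abstract}
\maketitle

\section{Introduction}
A primitive form, in the sense of K.~Saito \cite{ks}, is a family of top degree forms on a universal unfolding whose periods produce a Frobenius structure on the parameter space. M.~Saito \cite{ms} proved that every isolated hypersurface singularity has one. His proof gives no formula, and the list of functions with a known primitive form is short. It includes the simple and simple elliptic singularities \cite{ks}, functions on curves \cite{du,mi} and some Laurent polynomials; see the introduction of \cite{lls}.

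For a triplet $A=(a_1,a_2,a_3)$ of positive integers, put $\mu_A:=a_1+a_2+a_3-1$, $\chi_A:=1/a_1+1/a_2+1/a_3-1$ and
\begin{equation}\label{eq:FA}
f_A:=\sum_{i=1}^3x_i^{a_i}-q^{-1}x_1x_2x_3,\qquad
F_A:=f_A+s_1+\sum_{i=1}^3\sum_{j=1}^{a_i-1}s_{i,j}x_i^j.
\end{equation}
Ishibashi, Shiraishi and Takahashi \cite[Theorem~3.1]{ist} added the affine cusp polynomials to the list: if $\chi_A>0$, then $[q^{-1}dx_1\wedge dx_2\wedge dx_3]$ is a primitive form for $F_A$. Our purpose is to remove the special shape of the polynomial, to remove the assumption $\chi_A>0$, and to decide when an algebraic formula of this kind can exist.

We call a family of tame polynomials a {\it tame universal unfolding} if its Kodaira--Spencer map is an isomorphism. A polynomial form is {\it of the first kind} if its exponential periods $\int e^{F/u}(\,\cdot\,)$ have the least possible order of growth as $u\to\infty$. Our main theorem is the following.

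\begin{thm*}[Theorem~\ref{thm:main}]
For any tame universal unfolding, in any number of variables, a form of the first kind normalized by its leading periods is a primitive form wherever it does not vanish at a critical point.
\end{thm*}

For convenient non-degenerate polynomials, the forms of the first kind are spanned by monomials read off from the Newton polytope (Corollary~\ref{cor:newton}). Example~\ref{exa} gives an infinite series in which the primitive form is the volume form divided by an elliptic integral.

Next, we attach to every triplet $A$ an explicit hypergeometric matrix and, by formula \eqref{eq:z}, a form $\zeta_A$.

\begin{thm*}[Theorem~\ref{thm:cusp}]
For every $A$, the form $\zeta_A$ is a primitive form for $F_A$ with the minimal exponent $1$, and flat coordinates are given by \eqref{eq:t}. If $\chi_A>0$, it is the form of \cite{ist}. If $\chi_A<0$, it is the only primitive form of the cusp singularity, up to a constant factor.
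\end{thm*}

For $\chi_A<0$ the formula is an infinite series, and this cannot be avoided. We call a primitive form {\it algebraic} at a parameter $s$ if it is induced by algebraic forms on some algebraic model of $F_s$ (Definition~\ref{defn:alg}). Add squares so that the number of variables is odd and at least three, and let $I$ be the intersection form, normalized to take the value $2$ on vanishing cycles.

\begin{thm*}[Theorem~\ref{thm:alg}]
If $I$ is not positive semidefinite for an isolated singularity or a tame polynomial, then no primitive form is algebraic at a general parameter. Conversely, a tame polynomial with distinct non-degenerate critical values, connected Dynkin diagram and positive semidefinite $I$ has a universal unfolding with an algebraic primitive form on a dense open set.
\end{thm*}

\begin{cor*}[Corollary~\ref{cor:alg}]
An isolated hypersurface singularity has a primitive form which is algebraic on a non-empty open set if and only if it is simple or simple elliptic. A cusp polynomial has one if and only if $\chi_A\ge0$.
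\end{cor*}

The case $\chi_A=0$ of Theorem~\ref{thm:cusp} is K.~Saito's formula. For $\chi_A<0$, Shiraishi--Takahashi \cite{st} used M.~Saito's primitive form to prove mirror symmetry with orbifold projective lines. They describe that form only on the line $s_1=s_{i,j}=0$, and our formula corrects the normalization stated there (Remark~\ref{rem:237}).

We use the method of opposite lattices \cite{ms,ba} and Sabbah's theory of tame polynomials \cite{sa,ds}. Solving the Birkhoff problem by a perturbation series is the idea of Li--Li--Saito \cite{lls}, and the series \eqref{eq:bracket} is modelled on the $I$-functions of toric stacks \cite{ccit}. Playing the positivity of Hodge bundles against isomonodromic deformations is the strategy of Landesman--Litt \cite{ll}. Their rank bound is vacuous in genus zero, and we replace it by a residue computation resembling Rauch's variational formula.

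\section{Notations and Terminologies}
We write $dx:=dx_1\wedge\dots\wedge dx_n$ and $\p_i:=\p/\p x_i$.

\subsection{Universal unfoldings}
A polynomial is {\it tame} if the norm of its gradient is bounded away from zero outside a compact set. Equivalently, its total Milnor number is finite and unchanged by adding a small linear form. Convenient polynomials which are non-degenerate for their Newton polytope are tame \cite{br}.

\begin{defn}
Let $M$ be a smooth irreducible affine variety of dimension $\mu\ge1$. A polynomial $F\in\O(M)[x_1,\dots,x_n]$ is a {\it tame universal unfolding} if every $F_s$, $s\in M$, is tame and the map
\[
\T_M\longrightarrow\O_M[x]/(\p_1F,\dots,\p_nF),\qquad\delta\mapsto\delta F,
\]
is an isomorphism.
\end{defn}

We also use the usual universal unfoldings of an isolated singularity \cite{he} and of a tame polynomial \cite{ds}. These are holomorphic families $F_s:X_s\to\Delta$ for which the analogous map is an isomorphism. Here $\Delta$ is a closed disc with all critical values in its interior, and $X_s$ is the part of $F_s^{-1}(\Delta)$ in a small ball, respectively a large ball.

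In all cases $\T_M$ inherits a product $\circ$, and $e,E$ denote the vector fields corresponding to $1,F$. The set $M^\circ$ where $F_s$ has $\mu$ distinct critical values $w_1,\dots,w_\mu$ is open and dense, and the $w_i$ are local coordinates on it.

\subsection{Filtered de Rham cohomology}
Let $\H_F^{(0)}$ be the module of relative $n$-forms with coefficients in formal power series in $u$, modulo the image of $ud+dF\wedge$. It is locally free of rank $\mu$ over $\O_M[[u]]$. We put $\Omega_F:=\H_F^{(0)}/u\H_F^{(0)}$. The Gau\ss--Manin connection is
\[
\nabla_\delta[\phi\,dx]=[(\delta\phi+u^{-1}\phi\,\delta F)dx],\qquad
\nabla_{\frac d{du}}[\phi\,dx]=[(\p_u\phi-u^{-2}F\phi)dx].
\]
The higher residue pairing $K$ is flat and takes values in $u^n\O_M[[u]]$.

Locally on $M^\circ$, the formal stationary phase expansion of $\int e^{F/u}\xi$ at the $i$-th critical point has the form $e^{w_i/u}u^{n/2}\xi_i(u)$. The map $\xi\mapsto(\xi_i)$ is an isomorphism $\H_F^{(0)}\simeq\O_M[[u]]^\mu$. It turns $\nabla$ into differentiation of these expansions, and, up to a constant factor which is irrelevant here \cite{ph},
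\begin{equation}\label{eq:K}
K(\xi,\xi')=u^n\sum_{i=1}^\mu\xi_i(u)\xi_i'(-u).
\end{equation}

\subsection{Primitive form}
\begin{defn}
A section $\zeta$ of $\H_F^{(0)}$ is a {\it primitive form} with the {\it minimal exponent} $r$ if the following hold for all $\delta,\delta'\in\T_M$, with some connection $\ns$ and some endomorphism $\N$ of $\T_M$:
\begin{enumerate}
\item[(P1)] $u\nabla_e\zeta=\zeta$, and $\delta\mapsto u\nabla_\delta\zeta$ induces $\T_M[[u]]\simeq\H_F^{(0)}$;
\item[(P2)] $K(u\nabla_\delta\zeta,u\nabla_{\delta'}\zeta)\in u^n\O_M$;
\item[(P3)] $\nabla_{u\frac d{du}+E}\zeta=r\zeta$;
\item[(P4)] $u\nabla_\delta\nabla_{\delta'}\zeta=\nabla_{\delta\circ\delta'}\zeta+u\nabla_{\ns_\delta\delta'}\zeta$;
\item[(P5)] $u\nabla_{\frac d{du}}(u\nabla_\delta\zeta)=-\nabla_{E\circ\delta}\zeta+u\nabla_{\N\delta}\zeta$.
\end{enumerate}
\end{defn}

\subsection{Polynomial forms}
For a polynomial $f$, set
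\[
G_0(f):=\CC[x,u]dx\Big/\sum_i(u\p_i+\p_if)\CC[x,u]dx.
\]
Let $f$ be tame. Sabbah \cite{sa} proved that $G_0(f)$ is free over $\CC[u]$ of rank the total Milnor number, and that $u=\infty$ is a regular singularity with quasi-unipotent monodromy. He also proved that $G_0(f)$ has a basis $\Xi$ with
\begin{equation}\label{eq:birkhoff}
u^2\nabla_{\frac d{du}}\Xi=(-\U+u\N)\Xi
\end{equation}
for constant matrices $\U,\N$.

\begin{prop}\label{prop:lattice}
Let $F$ be a tame universal unfolding. Over a dense Zariski open set $M'\subset M^\circ$ there is a free $\O_{M'}[u]$-submodule $G_0\subset\H_F^{(0)}$, with fibers $G_0(F_s)$, such that:
\begin{enumerate}
\item $G_0$ has rank $\mu$, generates $\H_F^{(0)}$, and is stable under $u\nabla_\delta$ and $u^2\nabla_{\frac d{du}}$;
\item $u^{-n}K$ is a perfect pairing on $G_0$ with values in $\O_{M'}[u]$.
\end{enumerate}
We may require $G_0$ to contain any given finite set of polynomial forms.
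\end{prop}
\begin{pf}
Let $k$ be a countable algebraically closed field over which all data are defined, and form the module $G_0(F)$ over $k(M)$. A very general point $s$ embeds $k(M)$ in $\CC$, and extension of scalars gives $G_0(F_s)$. Hence $G_0(F)$ is finitely generated and torsion free, so it is free of rank $\mu$ over $k(M)[u]$. Choose a basis of polynomial forms. Shrink $M$ so that it induces a basis of $\Omega_F$, and so that its covariant derivatives and the given forms are expressed in it with regular coefficients. Its span $G_0$ satisfies (i). For each $s\in M'$, the quotient of $G_0(F_s)$ by the span of this basis is a torsion module supported in $\CC^*$ and carries a connection. So it is zero.

For (ii) we use the class of the diagonal (cf.\ \cite{pv} for $u=0$). Put
\[
g_i:=\int_0^1\p_iF(y+\tau(x-y))\,d\tau,\qquad
h_{ij}:=\int_0^1\p_i\p_jF(y+\tau(x-y))\,d\tau,
\]
so that $\widetilde F:=F(x)-F(y)=\sum_i(x_i-y_i)g_i$. The form
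$\beta:=\bigwedge_id(x_i-y_i)\wedge\bigwedge_idg_i$
on $\CC^{2n}\times M$ has relative part $\det(h_{ij})\,dx\wedge dy$. It defines a class $B\in G_0\otimes G_0^*$, where $*$ replaces $u$ by $-u$.

Since $d\beta=d\widetilde F\wedge\beta=0$, Cartan's formula gives $\nabla_\delta B=0$. The form $(nu+\sum a_ib_i)\,da\wedge db$ on $\CC^{2n}$ is in the image of $ud+d(\sum a_ib_i)\wedge$. Pulling back by $(a,b)=(x-y,g)$, we get $\nabla_{u\frac d{du}}B=nB$. Thus $u^{-n}B$ is flat, and in the coordinates $\xi_i$ the matrix of $B$ is constant and diagonal. On $x=y$ the function $\det(h_{ij})$ is the Hessian, so the diagonal entries are equal and non-zero. By \eqref{eq:K}, $B$ is a constant multiple of the inverse of $u^{-n}K$.

In a basis of $G_0$, $\det B$ is a polynomial in $u$ which is non-zero at $u=0$. It satisfies a first order linear equation with no singularity in $\CC^*$. So it has no zeros, and (ii) follows.
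\qed
\end{pf}

\subsection{Expansion at infinity}
Let $U\subset M'$ be a ball, and let $V$ be the space of multivalued flat sections of $G_0$ over $U\times\CC^*$. Let $V_\alpha$ be the generalized eigenspace of the monodromy for $e^{2\pi\sqrt{-1}\alpha}$, and let $e^{2\pi\sqrt{-1}N}$ be the unipotent part of the monodromy. A section $\xi$ of $G_0[u^{-1}]$ is a multivalued $V$-valued function, whose components are its exponential periods. It has an expansion
\begin{equation}\label{eq:exp}
\xi=\sum_{\alpha\in\QQ}u^{\alpha+N}c_\alpha(\xi),\qquad c_\alpha(\xi)\in V_\alpha\otimes\O_U,
\end{equation}
on which $\nabla$ acts by differentiation. By regularity at each $s$ and Baire's theorem, $c_\alpha(\xi)=0$ for $\alpha\gg0$.

Let $L$ be the $\CC((u^{-1}))$-vector space of formal sums \eqref{eq:exp} with constant coefficients vanishing for $\alpha\gg0$. By regularity, $L=G_0(F_s)\otimes\CC((u^{-1}))$ for every $s\in U$. As $K$ is flat, it defines a non-degenerate pairing on $L$ which is independent of $s$. The Laurent series $K(u^{\alpha+N}c,u^{\beta+N}c')$ is killed by a power of $u\p_u-\alpha-\beta$. So it is a constant multiple of $u^{\alpha+\beta}$, and it is zero unless $\alpha+\beta\in\ZZ$. Set
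\[
\rho:=\frac{n-1}2.
\]
By \eqref{eq:K}, the coefficient of $u^{n-1}$ for $\alpha=\beta=\rho$ is a symplectic form on $V_\rho$. The operator $N$ is skew for it, so $V_\rho$ has an $N$-stable Lagrangian subspace.

\begin{defn}
Let $r$ be the least number $\alpha\ge\rho$ with $V_\alpha\ne0$. An element $\xi\in G_0(F_s)$ is {\it of the first kind} if $c_\alpha(\xi)=0$ for all $\alpha>r$.
\end{defn}

\subsection{Periods}\label{sec:periods}
Adding squares of new variables only shifts the minimal exponent. So we assume that $n\ge3$ is odd whenever we use vanishing cycles. The facts below can be found in \cite{agv,ph}.

For $s\in M^\circ$, the groups $H_{n-1}(F_s^{-1}(w),\CC)$ form a local system $\HH$ on $\Delta\setminus\{w_i\}$, which we extend to $\CC\setminus\{w_i\}$. It has a distinguished basis of vanishing cycles $\lambda_1,\dots,\lambda_\mu$. We normalize the intersection form by $I(\lambda_i,\lambda_i)=2$. The monodromy around $w_i$ is
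\begin{equation}\label{eq:PL}
\lambda\mapsto\lambda-I(\lambda,\lambda_i)\lambda_i.
\end{equation}
Hence a local subsystem containing no $\lambda_i$ lies in the radical of $I$. The quotient $\WW$ of $\HH$ by the radical is an orthogonal sum of irreducible local systems, one for each connected component of the Dynkin diagram.

The termwise Laplace transform $y\mapsto\int e^{w/u}y\,dw$ is a bijection
\[
(w-w_i)^{1/2}\CC((w-w_i))\longrightarrow e^{w_i/u}u^{1/2}\CC((u)).
\]
It takes $\p_w$ to $-u^{-1}$ and $w$ to $-u^2\p_u$. A {\it period} of $\xi\in\H_F^{(0)}|_s$ is a section $\pi$ of $\HH^*\otimes\O$ over $\Delta\setminus\{w_i\}$ such that, for some $m$ and all $i$, the transform of $\pi(\lambda_i)$ is the stationary phase expansion of $u^{-m}\xi$ at $w_i$. A finite sum $\xi=\sum_{k\le m}u^k[\omega_k]$, with $\omega_k$ holomorphic on $X_s$, has the period
\begin{equation}\label{eq:period}
\pi(\lambda)=\sum_k(-\p_w)^{m-k}\int_{\lambda(w)}\frac{\omega_k}{dF_s}.
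\end{equation}

\section{Main Theorem}
\begin{thm}\label{thm:main}
Let $F$ be a tame universal unfolding, and let $\Lambda\subset V_\rho$ be an $N$-stable Lagrangian subspace (so $\Lambda=0$ if $r>\rho$). There is a proper analytic subset $Z\subset U$ such that the following hold over $U\setminus Z$.
\begin{enumerate}
\item The coefficient $c_r$ maps the space of forms of the first kind isomorphically onto $V_r/\Lambda$.
\item Let $v\in V_r/\Lambda$ satisfy $Nv=0$, and let $\zeta_v$ be the form of the first kind with $c_r(\zeta_v)\equiv v$. Then $\zeta_v$ is a primitive form with the minimal exponent $r$ on the open set where its class in $\Omega_F$ vanishes at no critical point.
\item This open set is dense if $v\ne0$ and the Dynkin diagram is connected.
\end{enumerate}
\end{thm}

We prepare two lemmas. Set
\[
L_-:=\{\xi\in L\mid c_\alpha(\xi)=0\text{ for }\alpha>\rho,\ c_\rho(\xi)\in\Lambda\}.
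\]
This is a $\CC[[u^{-1}]]$-lattice which is stable under $u\p_u$.

\begin{lem}\label{lem:opp}
The pairing $u^{-n}K$ is perfect on $uL_-$, with values in $\CC[[u^{-1}]]$.
\end{lem}
\begin{pf}
The exponents in $K(L_-,L_-)$ are integers $\le2\rho=n-1$. The coefficient of $u^{n-1}$ vanishes because $\Lambda$ is isotropic. Moreover,
\[
uL_-/L_-=V_\rho/\Lambda\ \oplus\bigoplus_{\rho<\alpha<\rho+1}V_\alpha\ \oplus\ \Lambda,
\]
where $\Lambda$ has exponent $\rho+1$. The coefficient of $u^n$ pairs the exponents $\alpha$ and $n-\alpha$ perfectly.
\qed
\end{pf}

\begin{lem}\label{lem:key}
Outside a proper analytic subset $Z\subset U$, the sheaf $\B:=G_0\cap uL_-$ is locally free and maps isomorphically onto both $\Omega_F$ and $(uL_-/L_-)\otimes\O_U$. There we also have $G_0\cap L_-=0$ and $G_0\cap u^2L_-=\B\oplus u\B$.
\end{lem}
\begin{pf}
Let $\xi$ be a section of $G_0$ over an open subset of $U$ which lies in $L_-$ at every point. Since $L_-$ is constant, $\nabla_\delta\xi$ also lies in $L_-$. By Lemma~\ref{lem:opp}, the coefficient of $u^n$ in $K(u\nabla_\delta\xi,\xi)$ vanishes. For $\delta=\p/\p w_i$ this coefficient is $\xi_i(0)^2$. Hence $\xi=u\xi'$, where $\xi'\in G_0$ again lies in $L_-$. Repeating the argument, we get $\xi=0$.

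Now glue $G_0$ and $uL_-$ to a vector bundle $\E$ on $\PP^1\times U$. Each $\E_s$ has degree zero by Proposition~\ref{prop:lattice}~(ii) and Lemma~\ref{lem:opp}. By Grauert's theorem, outside a proper analytic subset $Z$ every section of $\E_s(-1)$ extends to nearby $s$. It is therefore zero by the first paragraph. So $\E_s$ is trivial for $s\notin Z$, and all assertions follow.
\qed
\end{pf}

The forms of the first kind are exactly the elements of $\B$ whose class in $uL_-/L_-$ lies in $V_r/\Lambda$. This proves (i). For (ii), write $\zeta=\zeta_v$. Since $v$ is constant and $Nv=0$, we have
\begin{equation}\label{eq:in}
\zeta\in uL_-,\qquad\nabla_\delta\zeta\in L_-,\qquad(\nabla_{u\frac d{du}}-r)\zeta\in L_-.
\end{equation}

\subsection{Conditions (P1) and (P3)}
The class of $u\nabla_\delta\zeta\in\B$ in $\Omega_F$ is $\delta F\cdot\zeta$. So $\delta\mapsto u\nabla_\delta\zeta$ is an isomorphism $\T_M\simeq\B$ on the open set in (ii), and $\B$ generates $\H_F^{(0)}$ freely. Since $eF-1$ and $EF-F$ lie in the Jacobian ideal, the elements
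\[
\nabla_e\zeta-u^{-1}\zeta,\qquad(\nabla_{u\frac d{du}+E}-r)\zeta
\]
belong to $G_0$. They belong to $L_-$ by \eqref{eq:in}, so they vanish.

\subsection{Condition (P2)}
The values of $u^{-n}K$ on $\B$ are polynomials in $u$ by Proposition~\ref{prop:lattice}, and power series in $u^{-1}$ by Lemma~\ref{lem:opp}. Hence they do not depend on $u$.

\subsection{Conditions (P4) and (P5)}
The elements $u\nabla_\delta(u\nabla_{\delta'}\zeta)$ and $u^2\nabla_{\frac d{du}}(u\nabla_\delta\zeta)$ lie in $G_0\cap u^2L_-=\B\oplus u\B$. Their components in $\B$ are determined by their classes in $\Omega_F$. These components are therefore $u\nabla_{\delta\circ\delta'}\zeta$ and $-u\nabla_{E\circ\delta}\zeta$. The components in $u\B$ define $\ns$ and $\N$. This proves (ii).

\subsection{Non-vanishing}
Suppose that $\zeta_i(0)=0$ on an open set. Then $u\nabla_{\p/\p w_i}\zeta\in\B$ has class zero in $\Omega_F$, so it is zero. Its $i$-th component is $\zeta_i+u\,\p\zeta_i/\p w_i$, whence $\zeta_i=0$. Thus a period $\pi$ of $\zeta$ satisfies $\pi(\lambda_i)=0$. By \eqref{eq:PL}, $\pi(\lambda_j)=0$ whenever $I(\lambda_i,\lambda_j)\ne0$. If the Dynkin diagram is connected, we get $\zeta=0$, so $v=0$. This completes the proof of Theorem~\ref{thm:main}.

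\subsection{Non-degenerate polynomials}
Suppose that the general $F_s$ is convenient and non-degenerate. Let $\Gamma$ be the convex hull of the origin and its support. Put $\nu(k):=\min\{t\mid k\in t\Gamma\}$ and $\one:=(1,\dots,1)$.

\begin{cor}\label{cor:newton}
At a general $s$, the forms of the first kind are spanned by the $x^{k-\one}dx$ with $k\in\ZZ_{>0}^n$ and $\nu(k)\le r$. If $\nu(k)>\nu(\one)$ for all $k\ne\one$ in $\ZZ^n_{>0}$, then $r=\nu(\one)$ and $V_r/\Lambda$ is a line. In that case $dx/\ell(c_r(dx))$ is a primitive form wherever it is defined, for any isomorphism $\ell:V_r/\Lambda\to\CC$.
\end{cor}
\begin{pf}
By \cite[\S12]{sa}, the Newton filtration coincides with the filtration by growth at $u=\infty$. That is, the elements of $G_0(F_s)$ with $c_\alpha=0$ for $\alpha>\beta$ are spanned by the $u^jx^{k-\one}dx$ with $j\ge0$ and $j+\nu(k)\le\beta$. By Theorem~\ref{thm:main}~(i), those with $\nu(k)<r$ vanish. This gives the first assertion. The rest follows from Theorem~\ref{thm:main}, since $dx$ generates $\Omega_F$ everywhere and the identities in (P1)--(P5) extend by continuity.
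\qed
\end{pf}

\begin{exa}\label{exa}
Let $l\ge3$ and $F=P(x)y^2+Q(x)y+R(x)$. Here $P$ is a monic cubic with simple roots, $Q$ is prime to $P$ with $\deg Q\le2$, and $\deg(R-x^l)\le l-2$. There are $l+5$ parameters.

The critical points of $F$ are those of $\Phi:=R-Q^2/4P$, that is, the roots of the polynomial $P^2\Phi'$ of degree $l+5$. Small linear perturbations stay in the family, so $F_s$ is tame. For $\delta\ne0$, the polynomial $P^2\delta\Phi$ has degree at most $l+4$, and its behaviour at the roots of $P$ shows that it is non-zero. Hence $F$ is a tame universal unfolding.

The polygon $\Gamma$ has vertices $(0,0),(l,0),(3,2),(0,2)$, so Corollary~\ref{cor:newton} applies with $r=\rho=1/2$ and $\dim V_r=2$. Take the Gaussian integral in $y$, and then integrate over a non-trivial cycle $\gamma$ of the elliptic curve of $\sqrt P$. This is a flat functional whose values are $u^{1/2}$ times single-valued functions of $u$, so its kernel in $V_r$ can serve as $\Lambda$. On $dx\wedge dy$ its leading coefficient is proportional to $\oint_\gamma dx/\sqrt P$. Therefore
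\[
dx\wedge dy\Big/\oint_\gamma\frac{dx}{\sqrt{P(x)}}
\]
is a primitive form for every $l\ge3$.
\end{exa}

\section{Cusp Polynomials of Arbitrary Type}
Consider $F_A$ in \eqref{eq:FA} with parameters $({\bf s},q)$, where ${\bf s}=(s_1,s_{i,j})$. Put $\chi:=\chi_A$ and $\omega:=q^{-1}dx$.

If $\chi>0$, then $F_A$ is convenient and non-degenerate, and it is a tame universal unfolding over $\CC^{\mu_A-1}\times\CC^*$ \cite[Proposition~2.4]{ist}. If $\chi=0$, it is the standard unfolding of a simple elliptic singularity. It is tame and universal away from finitely many values of $q$, and we take $0<|q|\ll1$. If $\chi<0$, we regard $F_A$ as the universal unfolding of the singularity of $f_A$ at the origin, over a neighborhood of a point $o=({\bf 0},q_0)$ with $q_0\ne0$. The monomials $1,x_i^j,x_1x_2x_3$, with $1\le j<a_i$, then give a basis of the local Jacobian ring \cite[\S2.1]{st}.

Introduce the algebra
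\[
H:=\CC[X_1,X_2,X_3]\big/\big(X_iX_j,\ a_iX_i^{a_i}-a_jX_j^{a_j}\big)_{i\ne j},\qquad p:=a_1X_1^{a_1}.
\]
It has the basis $1,X_i^j,p$, with $1\le j<a_i$. Define $\gamma_i(m)\in H[u^{\pm1}]$ for all $m\in\ZZ$ by
\[
\gamma_i(j)=X_i^j\quad(0\le j<a_i),\qquad a_i\gamma_i(m+a_i)=(p-mu)\gamma_i(m).
\]
This determines $\gamma_i$, since $p^2=0$ makes $p-mu$ invertible for $m<0$. Put $b_d:=(p+u)(p+2u)\cdots(p+du)$ and
\begin{equation}\label{eq:bracket}
\langle x^k\rangle:=\sum_{d\ge0}q^d\,b_d\,\gamma_1(k_1-d)\gamma_2(k_2-d)\gamma_3(k_3-d),\qquad k\in\ZZ_{\ge0}^3.
\end{equation}
We extend $\langle\,\cdot\,\rangle$ linearly over functions of $({\bf s},q,u)$. Lift the basis of $H$ by
\[
\widehat1:=1,\qquad\widehat{X_i^j}:=x_i^j,\qquad\widehat p:=q^{-1}x_1x_2x_3-u,
\]
and define an endomorphism $S=1+\sum_{m\in\ZZ}S_mu^m$ of $H$ by
\[
S(b):=\big\langle\widehat b\,e^{(F_A-f_A)/u}\big\rangle.
\]
By \eqref{eq:q} below, $S\in{\rm End}(H)[u^{\pm1}][[{\bf s},q]]$ and $S\equiv1$ modulo $({\bf s},q)$. Hence the series
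\begin{equation}\label{eq:z}
z_A:=1+\sum_{k\ge1}(-1)^k\sum_{m_1,\dots,m_k\ge0}u^{m_k}S_{m_k-m_{k-1}}\cdots S_{m_2-m_1}S_{m_1}(1)
\end{equation}
converges in $H[u][[{\bf s},q]]$. It is the unique solution of $[Sz]_+=1$, where $[\,\cdot\,]_+$ keeps the non-negative powers of $u$. Set $\zeta_A:=[\widehat{z_A}\,\omega]$, and define an $H$-valued function $t$ by
\begin{equation}\label{eq:t}
q^{p/u}Sz_A=1+u^{-1}t+O(u^{-2}),\qquad q^{p/u}=1+u^{-1}p\log q.
\end{equation}

\begin{thm}\label{thm:cusp}
For every $A$, $\zeta_A$ is a primitive form with the minimal exponent $1$, and the components of $t$ are flat coordinates. Moreover:
\begin{enumerate}
\item If $\chi>0$, then $z_A=1$.
\item If $\chi=0$, then $1/z_A=\sum_dq^d\,d!\big/\prod_i(d/a_i)!$, where $d\ge0$ runs over the common multiples of $a_1,a_2,a_3$.
\item If $\chi<0$, then $z_A\in H[q][[{\bf s},u]]$, and its coefficients in $u$ converge on a common neighborhood of $o$. Every primitive form defined near $o$ is a constant multiple of $\zeta_A$.
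\end{enumerate}
\end{thm}

\subsection{Key lemma}
Assign the degrees
\[
\deg x_i=\deg X_i=\tfrac1{a_i},\quad\deg u=\deg s_1=1,\quad\deg s_{i,j}=1-\tfrac j{a_i},\quad\deg q=\chi.
\]
Then $\langle\,\cdot\,\rangle$ preserves degrees, $z_A$ has degree zero, and $E$ is the grading vector field of the parameters. Let $\gr$ be the grading operator of $H$. Put
\[
\Psi[\phi\,\omega]:=q^{p/u}\big\langle\phi\,e^{(F_A-f_A)/u}\big\rangle,\qquad
D:=u\p_u+1+\gr-\chi p/u.
\]

\begin{lem}\label{lem:Psi}
The map $\Psi$ vanishes on exact forms. It satisfies $\Psi\nabla_\delta=\delta\Psi$ and $\Psi\nabla_{u\frac d{du}}=D\Psi$.
\end{lem}
\begin{pf}
Write $\Gamma_d(l):=\prod_i\gamma_i(l_i-d)$. For $m>0$, $\gamma_i(m)$ is divisible by $X_i$. So if two entries of $l+\one\in\ZZ^3_{\ge0}$ are positive, the term $d=0$ of $\langle x^{l+\one}\rangle$ vanishes, and
\begin{equation}\label{eq:shift}
q^{-1}\langle x^{l+\one}\rangle=\sum_{d\ge0}q^db_{d+1}\Gamma_d(l).
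\end{equation}
Let $k\in\ZZ^3_{\ge0}$ and $l=k-(1,0,0)$. The recursion for $\gamma_1$ gives
\[
\langle(u\p_1+a_1x_1^{a_1-1})x^k\rangle=\sum_{d\ge0}q^db_d\big(u(l_1+1)+p-(l_1-d)u\big)\Gamma_d(l).
\]
This equals \eqref{eq:shift}, so $\langle(u\p_1+\p_1f_A)x^k\rangle=0$. The other variables are treated in the same way. Multiplication by $e^{(F_A-f_A)/u}$ conjugates $u\p_i+\p_iF_A$ to $u\p_i+\p_if_A$, which proves the first assertion.

Compatibility with the derivatives in ${\bf s}$ is immediate. Taking $l=k$ in \eqref{eq:shift} gives
\begin{equation}\label{eq:q}
\langle\widehat p\,x^k\rangle=(p+uq\p_q)\langle x^k\rangle.
\end{equation}
Since $u\nabla_{q\p_q}[x^k\omega]=[\widehat p\,x^k\omega]$, this is compatibility with $q\p_q$.

Finally, let $\phi$ be homogeneous. From $F_A=EF_A+\sum_ix_i\p_iF_A/a_i$ we get
\[
\nabla_{u\frac d{du}+E}[\phi\,\omega]=(1+\deg\phi)[\phi\,\omega].
\]
The factor $q^{p/u}$ commutes with $u\p_u+\gr$, and $Eq^{p/u}=(\chi p/u)q^{p/u}$. Hence $(D+E)\Psi[\phi\,\omega]=(1+\deg\phi)\Psi[\phi\,\omega]$, and the last assertion follows.
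\qed
\end{pf}

\subsection{The case $\chi\ge0$}
The series $S(1)$ has degree zero. If $\chi>0$, all variables have positive degree, so $[S(1)]_+=1$. If $\chi=0$, then $[S(1)]_+$ is the component along $1\in H$ of $\langle1\rangle$, which is the series in (ii). This proves (i) and (ii).

By homogeneity, $\Psi$ takes polynomial forms to Laurent series in $u^{-1}$ with holomorphic coefficients. (For $\chi=0$, the series in $q$ converge for $|q|<\prod_ia_i^{-1/a_i}$ by Stirling's formula.) By Lemma~\ref{lem:Psi}, the map $u^{1-\chi p}u^{\gr}\Psi$ turns $\nabla$ into differentiation. It therefore sends each $u^{\alpha+N}c$ to an expression $u^{\alpha-\chi p}c'$ with $c'\in H$ constant. The resulting linear map $V\to H$ is onto because $\det S\ne0$, so it is an isomorphism.

Under this isomorphism $N=-\chi p$ and $V_1=\CC1\oplus\CC p$. Thus $r=\rho=1$, and we may take $\Lambda=\CC p$. Equation \eqref{eq:t} says that $\zeta_A$ is of the first kind with $c_1(\zeta_A)\equiv1$ modulo $\Lambda$. By Theorem~\ref{thm:main}, it is primitive on a dense open set. It generates $\Omega_{F_A}$ everywhere, so it is primitive everywhere.

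\subsection{The case $\chi<0$}
The $d$-th term of \eqref{eq:bracket} is $q^d$ times an element of $H[u^{\pm1}]$ of degree $\sum_ik_i/a_i+d|\chi|$. This degree is positive unless $k=0$ and $d=0$, and it tends to infinity with $k$ and $d$. Since $H$ has degrees in $[0,1]$, the bracket extends to a continuous map $\CC[[x,u]]\to H[[u]]$ for every value of $q$. Hence $\Psi$ is defined on germs of sections of $\H_{F_A}^{(0)}$ at $o$, with values in $H((u))[[{\bf s},q-q_0]]$.

For the same reason, $S|_o$ has entries in $\CC[[u]]$, and modulo $u$ the operator $S|_o-1$ strictly raises degrees. So $S|_o$ is invertible, and $\langle\,\cdot\,\rangle$ identifies the fiber of $\H_{F_A}^{(0)}$ at $o$ with $H[[u]]$. It turns $\nabla_{u\frac d{du}}$ into $D$, because $q_0^{p/u}$ commutes with $D$.

\begin{lem}\label{lem:unique}
Let $T\subset H[[u]]$ be a complement of $uH[[u]]$ such that $DT\subset T+u^{-1}T$. Then $T=H$.
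\end{lem}
\begin{pf}
The operator $D$ defines connections on $H[u^{\pm1}]$ and on $T[u^{\pm1}]$, both regular at infinity. The first is regular at $0$, since $u^{1-\chi p}u^{\gr}$ conjugates it to $u\p_u$. The second is formally isomorphic to it at $0$, so it is also regular there. A formal isomorphism between regular connections on $\CC^*$ is algebraic. Hence $T[u^{\pm1}]=H[u^{\pm1}]$.

Now $T_-:=u^{-1}T[u^{-1}]$ is a $D$-stable complement of $H[u]$ in $H[u^{\pm1}]$. The semisimple part of $D$ is one plus the degree, and its nilpotent part is $-\chi p/u$. So $T_-$ is graded and stable under $p/u$. The graded pieces of positive degree lie in $H[u]$, and those of negative degree meet $H[u]$ trivially. In degree zero, the only line in $\CC1\oplus\CC p/u$ which is stable under $p/u$ is $\CC p/u$. Therefore $T_-=u^{-1}H[u^{-1}]$, and $T=H[[u]]\cap uT_-=H$.
\qed
\end{pf}

Let $\zeta$ be any primitive form near $o$. One exists by \cite{ms}. By (P1) and (P5), the elements $u\nabla_\delta\zeta|_o$ form a subspace $T$ as in Lemma~\ref{lem:unique}. Thus $\Psi(u\nabla_\delta\zeta)|_o\in H[u^{-1}]$.

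By (P4), the vectors $\Psi(u\nabla_\delta\zeta)$, for coordinate vector fields $\delta$, satisfy a linear Pfaffian system with coefficients in $\O_M+u^{-1}\O_M$. So all their Taylor coefficients at $o$ lie in $H[u^{-1}]$. Taking $\delta=e$, we see that $\Psi\zeta$ has no positive powers of $u$. Since $\delta\Psi\zeta=O(u^{-1})$ for all $\delta$, we obtain
\[
\Psi\zeta=v+O(u^{-1})
\]
with a constant $v\in H$.

By (P3), $(1+\gr)v=rv$. Write $\zeta|_o=[\phi\,\omega]$. The component of $v$ along $1$ is the value of $\phi$ at $x=u=0$, which is non-zero by (P1). Hence $r=1$, and after scaling $\zeta$ we have $v=1$. Writing $\zeta=[\widehat z\,\omega]$, we get $[Sz]_+=1$.

This equation has at most one solution in $H[[u,{\bf s},q-q_0]]$, because $S|_o$ is invertible over $\CC[[u]]$. On the other hand, by homogeneity each monomial in ${\bf s},u$ occurs in $z_A$ and in $S$ with finitely many powers of $q$. So $z_A$ can be expanded at $o$ and is a solution. Therefore $z=z_A$, which proves (iii) and the primitivity of $\zeta_A$.

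\subsection{Flat coordinates}
Apply $\Psi$ to (P4) and take the coefficient of $u^0$. By \eqref{eq:t}, this gives $\delta\delta't=(\ns_\delta\delta')t$. Thus the components of $t$ are flat functions; in particular they converge. Modulo $q$ and terms of order at least two in ${\bf s}$, we have $t=s_1+\sum s_{i,j}X_i^j+p\log q$. So the parallel forms given by $dt$ are independent. This completes the proof of Theorem~\ref{thm:cusp}.

\begin{rem}\label{rem:237}
For $A=(2,3,5)$, the coefficient of $X_3^4$ in $t$ is $s_{3,4}+250q^6$, in agreement with the appendix of \cite{ist}. For $A=(2,3,7)$ we find
\[
\zeta_A|_{{\bf s}=0}=\big[(1-70q^6x_3+\cdots)\,\omega\big].
\]
Hence the equality $\zeta_A|_{{\bf s}=0}=[\omega]$, stated in the arXiv version of \cite{st}, holds only to leading order in $q$. This can also be seen directly. For $A=(2,3,7)$, the polynomial $f_A$ has exactly one critical point besides the origin, and it is non-degenerate. By the Euler--Jacobi formula, the residue pairing of $\omega$ with itself at the origin is then non-zero. But it vanishes for a primitive form with $r\ne n/2$.
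\end{rem}

\section{Algebraic Primitive Forms}
In this section $n\ge3$ is odd, and we use the notation of Section~\ref{sec:periods}.

\begin{defn}\label{defn:alg}
A primitive form $\zeta$ is {\it algebraic} at $s\in M^\circ$ if there are a smooth algebraic variety $Y$ of dimension $n$, a regular function $g$ on $Y$, finitely many algebraic $n$-forms $\omega_k$ $(k\in\ZZ)$ on $Y$, and a locally biholomorphic map $\iota:X_s\to Y$ such that
\[
F_s=g\circ\iota,\qquad\zeta|_s=\sum_ku^k[\iota^*\omega_k].
\]
\end{defn}
This allows any change of coordinates, and nothing is required of the dependence on $s$. The primitive forms of Theorem~\ref{thm:main} are algebraic.

\begin{thm}\label{thm:alg}
\begin{enumerate}
\item Let $F$ be a universal unfolding of an isolated singularity or of a tame polynomial. If $I$ is not positive semidefinite, then the points at which some primitive form is algebraic lie in a nowhere dense analytic subset of $M^\circ$. If $I$ has an odd number of negative eigenvalues, there is no such point.
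\item Let $f$ be a tame polynomial with total Milnor number $\mu$, with $\mu$ distinct critical values and with connected Dynkin diagram. If $I$ is positive semidefinite, then the universal unfolding $F=f+\sum_{k=0}^{\mu-1}s_kf^k$ has a primitive form on a dense open subset of a neighborhood of $s=0$, and this form is algebraic at every point.
\end{enumerate}
\end{thm}
Every tame polynomial acquires $\mu$ distinct critical values when a small general linear form is added.

\begin{cor}\label{cor:alg}
An isolated hypersurface singularity has a primitive form which is algebraic on a non-empty open set if and only if it is simple or simple elliptic. For a cusp polynomial with $\chi_A<0$, no primitive form is algebraic at any point of $M^\circ$.
\end{cor}
\begin{pf}
The form $I$ is positive semidefinite exactly for the simple and simple elliptic singularities, and it has one negative eigenvalue for the cusp singularities \cite{agv}. Apply Theorem~\ref{thm:alg}~(i). For the simple and simple elliptic singularities, the primitive forms of \cite{ks} are algebraic.
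\qed
\end{pf}

\subsection{From algebraic forms to Hodge structures}
Suppose that a vector $\Xi$ of elements of $\H_F^{(0)}|_s[u^{-1}]$ satisfies \eqref{eq:birkhoff}, where $\U$ has eigenvalues $w_1,\dots,w_\mu$. The inverse Laplace transform $y^{(i)}$ of its expansion at $w_i$ solves
\begin{equation}\label{eq:okubo}
\p_w\big((w-\U)y\big)=\N y.
\end{equation}
This system is Fuchsian, with poles only at the $w_j$ and $\infty$. So $y^{(i)}$ converges and continues analytically to $\CC\setminus\{w_j\}$ with moderate growth.

\begin{lem}\label{lem:vhs}
If a primitive form $\zeta$ is algebraic at $s$, then each irreducible summand of $\WW$ carries a polarized complex variation of Hodge structure over the complement of a finite subset of $\CC$. It is unique up to a shift of the indices.
\end{lem}
\begin{pf}
Let $\pi$ be the period \eqref{eq:period} of $\zeta|_s$. By (P1) and (P5), $u^{-m}\zeta|_s$ is an entry of a vector $\Xi$ as above. So $\pi$ extends to a morphism of sheaves $\HH\to\O$ on $\CC\setminus\{w_i\}$. By (P1), $\pi(\lambda_i)\ne0$ for all $i$. Hence $\ker\pi$ lies in the radical, and $\WW$ is a quotient of $\pi(\HH)$.

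Outside a finite set, $g$ is a smooth locally trivial fibration. There \eqref{eq:period} defines a morphism from the local system $H_{n-1}(g^{-1}(w),\CC)$ to $\O$. Its image contains $\pi(\HH)$ over $\Delta$, and so everywhere by analytic continuation. Thus every irreducible summand of $\WW$ is a composition factor of $H_{n-1}(g^{-1}(w),\CC)$.

After enlarging the finite set, the latter is a graded polarizable variation of mixed Hodge structure \cite{sz}. By \cite[Proposition~1.13]{de}, a polarizable variation is semisimple as a local system, and each irreducible summand carries a polarized complex variation, unique up to a shift.
\qed
\end{pf}

Let $\E_s$ be Deligne's extension of $\WW\otimes\O$ to $\PP^1$, with exponents in $[0,1)$ at the $w_i$ and in $(0,1]$ at infinity. Its global sections are the sections of $\WW\otimes\O$ which are bounded near each $w_i$ and are $O(|w|^{-\epsilon})$ at infinity for some $\epsilon>0$.

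\begin{lem}\label{lem:section}
Under the assumption of Lemma~\ref{lem:vhs}, the number of negative eigenvalues of $I$ is even. If it is positive, then $H^0(\PP^1,\E_s)\ne0$.
\end{lem}
\begin{pf}
We may replace $\WW$ by an irreducible summand. Let $\bigoplus_j\W^j$ be its Hodge decomposition. The form $I$ identifies $\WW$ with its dual. So, by uniqueness, there is $c$ such that $I$ pairs $\W^j$ perfectly with $\W^{c-j}$.

A polarized variation extends across a puncture with trivial monodromy \cite{sc}. So ours is defined on $\CC\setminus\{w_i\}$, and it extends across $w_i$ on a local double cover. The reflection \eqref{eq:PL} preserves the Hodge decomposition at that point. Hence its eigenvector $\lambda_i$ has a pure type, which is $c/2$ because $I(\lambda_i,\lambda_i)\ne0$. Shift the indices so that $c=0$.

By irreducibility, the polarization is a real multiple of $I(\,\cdot\,,\overline{\,\cdot\,})$. Since $I(\lambda_i,\lambda_i)>0$, this Hermitian form has sign $(-1)^j$ on $\W^j$. As $\W^j$ and $\W^{-j}$ have the same rank, the first assertion follows.

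Suppose that $I$ is indefinite. Then the smallest non-zero step $\F$ of the Hodge filtration has type $j>0$, and it is not flat. Extend $\F$ to a subbundle of Deligne's extension with exponents in $[0,1)$. Its parabolic degree is positive \cite{si}, \cite[\S4]{ll}. The reflection acts trivially on the limit of $\F$ at $w_i$, since $\lambda_i$ has type $0$. So the parabolic weights at $w_i$ vanish.

Let $\beta_1,\dots,\beta_k\in[0,1)$ be the weights at infinity. The local sections of $\F$ which decay at infinity form a subsheaf of $\E_s$. Its Euler characteristic is
\[
\deg\F+\#\{j\mid\beta_j>0\}\ \ge\ \deg\F+\sum_j\beta_j\ >\ 0.
\]
Hence it has a non-zero global section.
\qed
\end{pf}

\subsection{Moving the critical values}
Theorem~\ref{thm:alg}~(i) follows from Lemma~\ref{lem:section} and the next lemma.

\begin{lem}
The set of $s\in M^\circ$ with $H^0(\PP^1,\E_s)\ne0$ is analytic and nowhere dense.
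\end{lem}
\begin{pf}
Locally on $M^\circ$ the $\E_s$ form a holomorphic family, so the set is analytic. Suppose that it contains a ball. Take the largest $k\ge0$ such that $H^0(\E_s(-k\infty))\ne0$ throughout the ball. On a smaller ball, $H^0(\E_s(-(k+1)\infty))=0$ and there is a non-zero holomorphic family $\sigma$ of sections of $\E_s(-k\infty)$.

Near $w=w_i$ we can write
\[
\sigma=\sigma_0+\big(\kappa_i+O(w-w_i)\big)(w-w_i)^{1/2}\lambda_i,
\]
with $\sigma_0$ holomorphic. Consider the single-valued function
\[
I\Big(\frac{\p\sigma}{\p w_i},\frac{\p\sigma}{\p w}\Big)
\]
of $w$. At $w_j$ with $j\ne i$, it is $O(|w-w_j|^{-1/2})$, hence holomorphic. At $w_i$ it has residue $-\kappa_i^2/2$. At infinity it is $O(|w|^{-1-\epsilon})$. By the residue theorem, $\kappa_i=0$ for all $i$.

It follows that $\p\sigma/\p w$ is a section of $\E_s(-(k+1)\infty)$, so it vanishes. Then $\sigma$ is flat and decays at infinity, so $\sigma=0$. This is a contradiction.
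\qed
\end{pf}

\subsection{The converse}
Let $f$ and $F$ be as in Theorem~\ref{thm:alg}~(ii). Thus $F_s=h_s\circ f$ for a polynomial $h_s$ close to the identity. We call a period {\it regular} if it extends to $\CC\setminus\{w_i\}$ with moderate growth, and if its values on $\lambda_i^\perp$ are holomorphic at $w_i$ for each $i$.

\begin{lem}\label{lem:exist}
There is a primitive form $\zeta$, on a dense open subset of a neighborhood of $s=0$, such that every $\zeta|_s$ has a regular period. Every element of $G_0(f)$ also has a regular period.
\end{lem}
\begin{pf}
Choose a basis $\Xi$ of $G_0(f)$ satisfying \eqref{eq:birkhoff}. Since $\U$ has distinct eigenvalues, this system has an integrable deformation
\[
u\nabla_\delta\Xi=C_\delta(s)\Xi,\qquad u^2\nabla_{\frac d{du}}\Xi=(-\U(s)+u\N)\Xi
\]
near $s=0$, in which $\U(s)$ has the eigenvalues $w_i(s)$. This is Malgrange's theorem \cite[Chapter~VI]{sb}. Formally at $u=0$, the deformation is the sum of the rank one connections $e^{w_i/u}u^{n/2}$. So we may regard $\Xi$ as a basis of $\H_F^{(0)}$. Let $G_0$ be its span over $\O_M[u]$.

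At $s=0$, the matrix of $u^{-n}K$ is a polynomial in $u$ with constant non-zero determinant. Indeed, the proof of Proposition~\ref{prop:lattice}~(ii) applies to the single polynomial $f$. The equation $u\,\delta K=C_\delta K-K\,{}^tC_\delta$ bounds the degrees in $u$ of all Taylor coefficients of $K$ in $s$. So $u^{-n}K$ is polynomial for all small $s$. It is perfect, since its determinant is non-zero at $u=0$ and, by flatness, on $\CC^*$. Thus $G_0$ satisfies (i) and (ii) of Proposition~\ref{prop:lattice}, and it is regular at infinity.

Take $m$ large. The inverse Laplace transforms $y^{(i)}$ of the expansions of $u^{-m}\Xi$ solve a system \eqref{eq:okubo}, together with $\delta y=-C_\delta\p_wy$. At $s=0$ they are the periods \eqref{eq:period}, so their analytic continuations obey \eqref{eq:PL}. A solution of this Pfaffian system which vanishes for $s=0$ vanishes identically. Hence they obey \eqref{eq:PL} for all $s$, and they define periods.

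The residue of \eqref{eq:okubo} at $w_i$ has rank one, and its non-zero eigenvalue lies in $\frac12+\ZZ$ because $y^{(i)}\ne0$. So solutions invariant around $w_i$ are holomorphic there. It follows that all elements of $G_0|_s$ have regular periods.

These are the only properties of $G_0$ used in the proof of Theorem~\ref{thm:main}. That proof now gives the required primitive form.
\qed
\end{pf}

Fix $s$. On the radical of $I$, a regular period is entire with moderate growth, so it is a polynomial. After differentiating it often enough, we obtain a period which is a section of $\WW^*\otimes\O$. The monodromy of $\WW$ preserves a positive definite lattice, so it is finite. Hence the values of this period are algebraic functions.

Let $\A$ be the ring of algebraic functions which are holomorphic near $\Delta$, and put $\D:=\A[\p_w]$. Let $\M$ be the $\D$-module of those sections of $\WW^*\otimes\O$ near $\Delta\setminus\{w_i\}$ whose values are algebraic, and are holomorphic at $w_i$ on $\lambda_i^\perp$. We have just found a period $\tau\in\M$ of $\zeta|_s$.

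Apply the same argument to $[dx]\in G_0(f)$, and compose with $h_s^{-1}\in\A$. This gives a non-zero element $\sigma\in\M$ which lies in $\D\pi_0$, where $\pi_0(\lambda):=\int_\lambda dx/dF_s$.

\begin{lem}\label{lem:simple}
We have $\M=\D\sigma$.
\end{lem}
\begin{pf}
Since $\WW$ is irreducible, the Wronskian of $\sigma$ is non-zero. Let $\Sigma\subset\Delta$ consist of its zeros and the $w_i$. By Cramer's rule, any element of $\M$ which vanishes to sufficiently high order on $\Sigma$ lies in $\D\sigma$. So every element of $\M/\D\sigma$ is killed by a power of $\prod_{a\in\Sigma}(w-a)$.

Suppose that the quotient is non-zero. Then there are $a\in\Sigma$ and $\eta\in\M$ whose class $\bar\eta\ne0$ is killed by $w-a$. The operator $\theta:=(w-a)\p_w$ acts on $\bar\eta$ by $-1$. The exponents of $\eta$ at $a$ lie in $\ZZ_{\ge0}\cup(\frac12+\ZZ)$. So there is a polynomial $P$ with $P(-1)\ne0$ such that $P(\theta)\eta$ vanishes to high order at $a$. Choose a polynomial $Q$ with $Q(a)\ne0$ which vanishes to high order on $\Sigma\setminus\{a\}$. Then $Q(w)P(\theta)\eta\in\D\sigma$, whereas its class is $Q(a)P(-1)\bar\eta\ne0$. This is a contradiction.
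\qed
\end{pf}

By Lemma~\ref{lem:simple}, $\tau=\sum_k(-\p_w)^k(c_k\pi_0)$ for finitely many $c_k\in\A$. Taking Laplace transforms, we obtain for some $m$
\[
\zeta|_s=\sum_ku^{m-k}\,[c_k(F_s)\,dx].
\]
The $c_k$ are regular functions on an algebraic curve $C$ which is \'etale over $\CC$ and to which $\Delta$ lifts. Taking $Y=\CC^n\times_\CC C$, the fiber product along $F_s$, we see that $\zeta$ is algebraic at $s$. This completes the proof of Theorem~\ref{thm:alg}.

\end{document}
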